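\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remarkx}[subsection]{Remark}
\newenvironment{remark}{\begin{remarkx}}{\hfill\ensuremath\Diamond\end{remarkx}}
\newcommand\step[2]{\textbf{Step #1: #2}}

\newcommand\bK{\mathbb K}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cat[1]{\textnormal{\textsc{#1}}}
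\newcommand\Hom{\cat{Hom}}
\newcommand\End{\cat{End}}
\newcommand\Fun{\cat{Fun}}
\newcommand\Lex{\cat{Lex}}
\newcommand\Vect{\cat{Vect}}
\newcommand\Disc{\cat{Disc}}
\newcommand\QCoh{\cat{Qcoh}}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Nat{Nat}
\newcommand\op{\mathrm{op}}
\newcommand\dd{\mathrm{dd}}
\newcommand\ev{\mathrm{ev}}
\newcommand\id{\mathrm{id}}

\title[Reflexivity without countability]{Reflexivity without countability in categorified\\ linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally presentable linear category is reflexive if it agrees with its double dual, where duals consist of cocontinuous functors to vector spaces. Brandenburg, Chirvasitu and Johnson-Freyd proved that the comodules over a countable-dimensional coalgebra form a reflexive category, and left the general case open. We prove that every locally finitely presentable linear category is reflexive. This covers all coalgebras and all quasi-compact quasi-separated schemes. More precisely, double duality holds with coefficients in every Grothendieck category if and only if the given category is a retract of a locally finitely presentable one. We also find the range of their reflexivity and tensoriality theorems for pro-algebras and affine ind-schemes. Both extend to any directed poset when the transition maps have finitely generated kernels. Without that hypothesis, they hold for all systems over a given poset exactly when it has countable cofinality.
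\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\bK$ is a field, and algebras, categories and functors are $\bK$-linear. Given locally presentable categories $\cC$ and $\cE$, we write $\Hom(\cC,\cE)$ for the category of cocontinuous functors and $\cC\boxtimes\cE$ for the tensor product, which classifies functors on $\cC\times\cE$ that are cocontinuous in each variable. The dual of $\cC$ is $\cC^*=\Hom(\cC,\Vect)$. We denote right modules over an algebra $B$ by $\cM_B$, and right comodules over a coalgebra $C$ by $\cM^C$. Our subject is the double dual functor with coefficients in $\cE$:
\[
 \dd=\dd_{\cC,\cE}:\cC\boxtimes\cE\longrightarrow\Hom(\cC^*,\cE),\qquad X\boxtimes E\longmapsto\bigl(F\mapsto F(X)\otimes E\bigr).
\]

\begin{definition}
A locally presentable category $\cC$ is \emph{reflexive} if $\dd_{\cC,\Vect}:\cC\to\cC^{**}$ is an equivalence, and \emph{dualizable} if the canonical functor $\cC\boxtimes\cC^*\to\End(\cC)$ is one. It is \emph{compactly assembled} if there are a locally finitely presentable category $\cC'$ and cocontinuous functors $\iota:\cC\to\cC'$ and $\pi:\cC'\to\cC$ with $\pi\iota\cong\id_\cC$.
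\end{definition}

The first two notions are those of Brandenburg, Chirvasitu and Johnson-Freyd \cite{BCJF}. The third goes back to the continuous categories of Johnstone and Joyal \cite{JJ}.

Dualizability is now understood. It is shown in \cite[Theorem 1.3]{BCJF} that $\cM^C$ is dualizable precisely when it has enough projectives. Later Stefanich \cite{Ste} and Kanda \cite{Kan} identified the dualizable categories with the Grothendieck categories satisfying Ab4* and Ab6. On reflexivity beyond the dualizable case, the best results we know of are still those of \cite{BCJF}, and they assume countability. In particular, \cite[Corollary 1.7]{BCJF} states that $\cM^C$ is reflexive when $\dim C$ is countable, and the authors leave open whether that hypothesis is needed. It is not, and the reason is not special to coalgebras:

\begin{theorem}\label{thm.main}
For a locally presentable category $\cC$ the following are equivalent:
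\begin{enumerate}
\item $\cC$ is compactly assembled.
\item $\dd:\cC\boxtimes\cE\to\Hom(\cC^*,\cE)$ is an equivalence for every Grothendieck category $\cE$.
\end{enumerate}
In particular, every locally finitely presentable category is reflexive.
\end{theorem}

\begin{corollary}\label{cor.examples}
The category $\cM^C$ is reflexive for every coalgebra $C$. The category $\QCoh(X)$ is reflexive for every quasi-compact quasi-separated $\bK$-scheme $X$.
\end{corollary}

\begin{proof}
Both categories are locally finitely presentable. A comodule is the directed union of its finite-dimensional subcomodules, and these are compact. A quasi-coherent sheaf on $X$ is a filtered colimit of finitely presented sheaves \cite[6.9.12]{EGA}, and these are compact as well.
\end{proof}

For example, $\QCoh(X)$ is reflexive for a projective variety $X$ of positive dimension, although it is not dualizable \cite[Theorem 1.4]{BCJF}.

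The countable-dimensional case is deduced in \cite{BCJF} from a theorem on pro-algebras. By a \emph{pro-algebra} we mean a projective system $A=\{A_i\}_{i\in\cI}$ of algebras over a directed poset, with surjective transition maps. Its category of \emph{discrete modules} is $\Disc(A)=\varinjlim_i\cM_{A_i}$, the colimit being taken among locally presentable categories. When the $A_i$ are commutative, $A$ also defines an affine ind-scheme $X_A=\varinjlim_i\Spec A_i$ with $\QCoh(X_A)=\varprojlim_i\cM_{A_i}$. One calls $X_A$ \emph{tensorial} if pullback gives an equivalence
\[
 \varinjlim_i\hom(A_i,B)\longrightarrow\Hom_\otimes\bigl(\QCoh(X_A),\cM_B\bigr)
\]
for every commutative algebra $B$. Here the source is a set, and the target consists of cocontinuous symmetric monoidal functors and monoidal transformations.

If $\cI$ has a countable cofinal subset, then $\Disc(A)$ is reflexive, and in the commutative case $X_A$ is tensorial \cite[Theorems 1.6 and 1.8]{BCJF}. We show that countability can be exchanged for a finiteness condition, and that it cannot be weakened on its own.

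\begin{theorem}\label{thm.fg}
Let $A$ be a pro-algebra over any directed poset, and suppose that each $\ker(A_j\to A_i)$ is finitely generated as a right ideal. Then $\dd_{\Disc(A),\cE}$ is an equivalence for every Grothendieck category $\cE$. If the $A_i$ are commutative, then $X_A$ is tensorial.
\end{theorem}

\begin{theorem}\label{thm.sharp}
For a directed poset $\cI$ the following are equivalent:
\begin{enumerate}
\item $\cI$ has a countable cofinal subset.
\item $\Disc(A)$ is reflexive for every $\cI$-indexed pro-algebra $A$.
\item $X_A$ is tensorial for every commutative $\cI$-indexed pro-algebra $A$.
\end{enumerate}
\end{theorem}

The counterexamples behind Theorem~\ref{thm.sharp} have $\varprojlim A_i=\bK$, a pathology noted in \cite[Remark 4.2]{BCJF}. One might hope that both statements survive when the maps $\varprojlim A_j\to A_i$ are onto, that is, for complete topological algebras. They do not:

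\begin{theorem}\label{thm.complete}
There is a commutative pro-algebra $A$, indexed by $\omega\times\omega_2$, such that $R=\varprojlim A_i$ maps onto every $A_i$ with nonzero kernel and the pullback functor $\cM_R\to\QCoh(X_A)$ is a symmetric monoidal equivalence. For this $A$, the category $\Disc(A)$ is not reflexive and $X_A$ is not tensorial.
\end{theorem}

Section~\ref{sec.recollections} collects background, and Section~\ref{sec.reflexivity} contains the proof of Theorem~\ref{thm.main}. The three theorems on pro-algebras are proved in Section~\ref{sec.pro}. No set-theoretic assumptions beyond ZFC are used. Numbered references to \cite{BCJF} follow its arXiv version.

\section{Recollections on duals and tensor products}\label{sec.recollections}

We use \cite{AR} for locally presentable categories, and \cite{Kel} and \cite[Section 2]{BCJF} for the linear versions of the basic facts. A Grothendieck category is a locally presentable abelian category with exact filtered colimits. Such a category has an injective cogenerator. The notation $\Fun$ refers to all linear functors.

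Let $\cC$ be locally $\lambda$-presentable, with $\lambda$ an infinite regular cardinal. Let $\cA$ be a small skeleton of its $\lambda$-presentable objects, and put
\[
 \cP=\Fun(\cA,\Vect),\qquad h:\cA^\op\to\cP,\quad h(a)=\hom(a,-).
\]
Restriction to $\cA$ identifies $\cC^*$ with the full subcategory of $\cP$ on the functors that preserve $\lambda$-small colimits. This subcategory is closed under colimits.

Let $\cE$ be locally presentable. For $T:\cA^\op\to\cE$ and $M\in\cP$, the coend $T\otimes_\cA M=\int^aM(a)\otimes T(a)$ is characterized by
\begin{equation}\label{eq.adj}
 \hom_\cE(T\otimes_\cA M,W)\cong\hom_\cP\bigl(M,\hom_\cE(T(-),W)\bigr).
\end{equation}
It defines a cocontinuous functor
\[
 \tau:\Fun(\cA^\op,\cE)\to\Hom(\cC^*,\cE),\qquad\tau(T)(F)=T\otimes_\cA F.
\]
Write $\Lex_\lambda(\cA^\op,\cE)$ for the full subcategory of those $T$ that send $\lambda$-small colimits in $\cA$ to limits.

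\begin{lemma}\label{lem.model}
The inclusion $\Lex_\lambda(\cA^\op,\cE)\subseteq\Fun(\cA^\op,\cE)$ has a left adjoint $L$. There is an equivalence $\Lex_\lambda(\cA^\op,\cE)\simeq\cC\boxtimes\cE$ under which $\tau\cong\dd\circ L$.
\end{lemma}

\begin{proof}
Restriction to the objects $\hom(-,a)\otimes E$ identifies cocontinuous functors on $\Fun(\cA^\op,\cE)$ with bilinear functors on $\cA\times\cE$ that are cocontinuous in $E$. The subcategory consists of the objects orthogonal to the maps
\[
 \varinjlim_s\hom(-,a_s)\otimes E\longrightarrow\hom\bigl(-,\varinjlim_sa_s\bigr)\otimes E,
\]
where the diagrams are $\lambda$-small and $E$ runs over a small dense subcategory. It is therefore reflective, and cocontinuous functors on it correspond to those bilinear functors that also preserve $\lambda$-small colimits in $a$. This is the universal property of $\cC\boxtimes\cE$. Both $\tau$ and $\dd\circ L$ correspond to $(a,E)\mapsto(F\mapsto F(a)\otimes E)$.
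\end{proof}

For $\cE=\Vect$ the equivalence is the usual one, $\Lex_\lambda(\cA^\op,\Vect)\simeq\cC$. We then write $\ev_Y$ for $\dd(Y)$, so that $\ev_Y(F)=F(Y)$.

The next lemma is a variant of a classical representability theorem of Watts \cite{Wat}. Let $\Fun^\Pi$ denote the linear functors that preserve small products.

\begin{lemma}\label{lem.watts}
Let $\cE$ be a Grothendieck category and $\cJ$ its full subcategory of injective objects. Then $E\mapsto\hom(E,-)$ is an equivalence $\cE^\op\simeq\Fun^\Pi(\cJ,\Vect)$.
\end{lemma}

\begin{proof}
An exact sequence $0\to E\to J_0\to J_1$ with $J_0,J_1\in\cJ$ gives an exact sequence of functors on $\cJ$:
\begin{equation}\label{eq.pres}
 \hom(J_1,-)\to\hom(J_0,-)\to\hom(E,-)\to0.
\end{equation}
By the Yoneda lemma, the transformations $\hom(E,-)\to\hom(E',-)$ form the kernel of $\hom(E',J_0)\to\hom(E',J_1)$, which is $\hom(E',E)$. So the functor is fully faithful.

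Now let $G\in\Fun^\Pi(\cJ,\Vect)$. Choose an injective cogenerator $J$ and put $J_0=J^{G(J)}$. The tautological element of $G(J_0)\cong G(J)^{G(J)}$ defines a map $\hom(J_0,-)\to G$ that is surjective at $J$. Every injective is a retract of a power of $J$, and products of surjections are surjective, so this map is surjective everywhere. Its kernel also preserves products, and so it is a quotient of some $\hom(J_1,-)$. The resulting map $\hom(J_1,-)\to\hom(J_0,-)$ comes from a morphism $J_0\to J_1$. If $E$ is the kernel of that morphism, then $G\cong\hom(E,-)$ by \eqref{eq.pres}.
\end{proof}

\section{Reflexivity}\label{sec.reflexivity}

In this section we prove Theorem~\ref{thm.main}. The argument in \cite{BCJF} presents each object of $\cC^*$ by copies of one generator, and this is where it needs countability. We pass to right adjoints instead. Finite presentability enters only through the computation of products in $\cC^*$.

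\begin{proof}[Proof of Theorem~\ref{thm.main}, $(1)\Rightarrow(2)$]
Let $\cE$ be a Grothendieck category with injectives $\cJ$. In the first three steps we assume that $\cC$ is locally finitely presentable, and take $\lambda=\aleph_0$.

\step{1}{The subcategory $\cC^*\subseteq\cP$ is closed under products.}

A linear functor on $\cA$ preserves finite direct sums, so it lies in $\cC^*$ exactly when it preserves cokernels. Products are exact in $\Vect$, so a pointwise product of such functors preserves cokernels too.

\step{2}{A functor $\cC^*\to\cE$ is determined by its right adjoint on injectives.}

Each $\Phi\in\Hom(\cC^*,\cE)$ has a right adjoint $\Phi^R$, which preserves products. We claim that
\[
 \rho:\Hom(\cC^*,\cE)^\op\to\Fun^\Pi(\cJ,\cC^*),\qquad\Phi\mapsto\Phi^R|_\cJ,
\]
is fully faithful. By Lemma~\ref{lem.watts}, a transformation $\Phi\to\Psi$ amounts to linear maps $\hom(\Psi F,W)\to\hom(\Phi F,W)$ natural in $F\in\cC^*$ and $W\in\cJ$. By adjunction these are natural maps $\hom(F,\Psi^RW)\to\hom(F,\Phi^RW)$. By the Yoneda lemma they amount to a transformation $\rho(\Psi)\to\rho(\Phi)$.

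\step{3}{The functor $\dd$ is an equivalence.}

Applying Lemma~\ref{lem.watts} at each object of $\cA$, we get an equivalence
\[
 \Fun(\cA^\op,\cE)^\op\simeq\Fun^\Pi(\cJ,\cP),\qquad T\mapsto\bigl(W\mapsto\hom(T(-),W)\bigr).
\]
The functors $\hom(-,W)$ for $W\in\cJ$ preserve and jointly detect exactness. Hence $T$ sends cokernels to kernels if and only if $\hom(T(-),W)$ lies in $\cC^*$ for all $W\in\cJ$. By Step 1, the objects of $\Fun^\Pi(\cJ,\cP)$ with values in $\cC^*$ are exactly the objects of $\Fun^\Pi(\cJ,\cC^*)$. So the equivalence restricts to
\[
 \Lex_{\aleph_0}(\cA^\op,\cE)^\op\simeq\Fun^\Pi(\cJ,\cC^*).
\]
By \eqref{eq.adj} and Lemma~\ref{lem.model}, this restriction is $\rho\circ\dd^\op$. Thus $\rho$ is essentially surjective. By Step 2 it is an equivalence, and so $\dd$ is one too.

\step{4}{Retracts.}

Suppose that $\iota:\cC\to\cC'$ and $\pi:\cC'\to\cC$ are cocontinuous, that $\pi\iota\cong\id$, and that $\dd'=\dd_{\cC',\cE}$ is an equivalence. Write $\iota_\sharp$ and $\pi_\sharp$ for the induced functors between $\Hom(\cC^*,\cE)$ and $\Hom(\cC'^*,\cE)$. Then
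\[
 \iota_\sharp\circ\dd\cong\dd'\circ(\iota\boxtimes\id),\qquad \dd\circ(\pi\boxtimes\id)\cong\pi_\sharp\circ\dd',\qquad\pi_\sharp\iota_\sharp\cong\id.
\]
It follows that $(\pi\boxtimes\id)\circ(\dd')^{-1}\circ\iota_\sharp$ is a two-sided quasi-inverse of $\dd$.
\end{proof}

For the converse we test condition (2) against Artin gluings. The model is Efimov's theorem that a presentable stable $\infty$-category is dualizable if and only if tensoring with it preserves fully faithful functors \cite{Efi}. We do not use that theorem.

Let $\cC$ again be locally $\lambda$-presentable, and let $G:\cP\to\Vect$ be a left exact accessible functor. Put $X_G=G\circ h\in\Fun(\cA^\op,\Vect)$. An element $m\in M(a)$ is a morphism $h(a)\to M$, so $x\otimes m\mapsto G(m)(x)$ defines a map $X_G\otimes_\cA M\to G(M)$. For $M\in\cC^*$, Lemma~\ref{lem.model} identifies its source with $M(LX_G)$. We obtain a transformation
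\[
 \epsilon_G:\ev_{LX_G}\to G|_{\cC^*},
\]
and it is natural in $G$.

\begin{proposition}\label{prop.glue}
Suppose that $\cC$ satisfies condition (2) of Theorem~\ref{thm.main}. Then for every left exact accessible $G$ and every $Y\in\cC$, the map
\[
 \hom_\cC(Y,LX_G)\longrightarrow\Nat\bigl(\ev_Y,G|_{\cC^*}\bigr),\qquad u\mapsto\epsilon_G\circ\ev_u,
\]
is bijective.
\end{proposition}

\begin{proof}
Let $\cE_G$ be the category of triples $(M,V,\theta)$ with $M\in\cP$, $V\in\Vect$ and $\theta:V\to G(M)$. Colimits in $\cE_G$ are computed in the two components. So are finite limits, because $G$ is left exact. Hence $\cE_G$ is abelian with exact filtered colimits. It is a comma category of accessible functors, hence accessible \cite[Theorem 2.43]{AR}. Thus $\cE_G$ is a Grothendieck category.

The projection $p:\cE_G\to\cP$ is cocontinuous and has the right adjoint $p_*(M)=(M,G(M),\id)$. We have $h\in\Lex_\lambda(\cA^\op,\cP)$, and therefore $T=p_*\circ h$ lies in $\Lex_\lambda(\cA^\op,\cE_G)$. Computing the coend componentwise shows that $\Psi=\tau(T)$ is given by
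\[
 \Psi(F)=\bigl(F,\ F(LX_G),\ (\epsilon_G)_F\bigr).
\]
For any $T':\cA^\op\to\cE_G$ there is a commutative square
\[
\begin{CD}
 \hom(T',T) @>\tau>> \hom(\tau T',\Psi)\\
 @VpVV @VVpV\\
 \hom(pT',h) @>\tau>> \hom(p\circ\tau T',p\circ\Psi).
\end{CD}
\]
The left arrow is the adjunction bijection. For the horizontal arrows, recall that $\tau\cong\dd\circ L$. The reflector $L$ is bijective on morphisms whose target lies in $\Lex_\lambda$, and $\dd$ is an equivalence for the Grothendieck categories $\cE_G$ and $\cP$. So both horizontal arrows are bijective, and hence the right arrow is too. Since $\tau$ is essentially surjective onto $\Hom(\cC^*,\cE_G)$, we conclude that
\begin{equation}\label{eq.lift}
 \hom(\Psi',\Psi)\longrightarrow\hom(p\Psi',p\Psi)
\end{equation}
is bijective for every cocontinuous $\Psi':\cC^*\to\cE_G$.

Now let $\theta:\ev_Y\to G|_{\cC^*}$ be given. The functor $\Psi'(F)=(F,F(Y),\theta_F)$ is cocontinuous, and both $p\Psi'$ and $p\Psi$ are the inclusion $\cC^*\to\cP$. A preimage of the identity under \eqref{eq.lift} is the same as a transformation $v:\ev_Y\to\ev_{LX_G}$ with $\epsilon_G\circ v=\theta$. So there is exactly one such $v$. Finally $\cC$ is reflexive, so $v=\ev_u$ for a unique $u$.
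\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}, $(2)\Rightarrow(1)$]
Let $\cC'=\Lex_{\aleph_0}(\cA^\op,\Vect)$ be the ind-completion of $\cA$. It is locally finitely presentable, its limits are pointwise, and it contains $\cC\simeq\Lex_\lambda(\cA^\op,\Vect)$ as a full subcategory. The reflector $L$ restricts to a left adjoint $\pi:\cC'\to\cC$ of the inclusion. We show that $\pi$ preserves limits.

Let $\{X_t\}$ be a small diagram in $\cC'$ with limit $X$. Each $X_t$ is a filtered colimit of representable functors, so $G_t=X_t\otimes_\cA(-)$ is an exact cocontinuous functor $\cP\to\Vect$. The pointwise limit $G=\varprojlim_tG_t$ is left exact. It is also accessible, since it preserves $\mu$-filtered colimits for any regular $\mu$ larger than the size of the diagram. We have $X_{G_t}\cong X_t$ and $X_G\cong X$, and the maps $G\to G_t$ induce the projections $X\to X_t$. For $Y\in\cC$, Proposition~\ref{prop.glue} gives
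\[
 \hom(Y,\pi X)\cong\Nat\bigl(\ev_Y,G|_{\cC^*}\bigr)\cong\varprojlim_t\Nat\bigl(\ev_Y,G_t|_{\cC^*}\bigr)\cong\varprojlim_t\hom(Y,\pi X_t).
\]
The composite is the canonical map, because $\epsilon_G$ is natural in $G$.

So $\pi$ is continuous and accessible, and therefore has a left adjoint $\iota$ \cite[Theorem 1.66]{AR}. The right adjoint of $\pi$ is fully faithful, hence so is its left adjoint. This means that $\pi\iota\cong\id_\cC$. Both $\iota$ and $\pi$ are linear and cocontinuous.
\end{proof}

\begin{remark}
The class of coefficients in Theorem~\ref{thm.main} cannot be enlarged to all locally presentable categories. If $\cC$ is reflexive, then $\dd_{\cC,\cC^*}$ is the canonical functor $\cC^{**}\boxtimes\cC^*\to\End(\cC^*)$. It is an equivalence only when $\cC^*$, and hence $\cC$, is dualizable. In particular, a compactly assembled category whose dual is Grothendieck is dualizable.

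Theorem~\ref{thm.main} does not classify the reflexive categories themselves, and they form a strictly larger class. Let $\cC=\cM^C$ have too few projectives. Then $\cD=\cC^*$ is reflexive, being the dual of a reflexive category. But $\dd_{\cD,\cC}$ is the functor $\cC^*\boxtimes\cC\to\End(\cC)$, which is not an equivalence by \cite[Theorem 1.3]{BCJF}. Since $\cC$ is Grothendieck, $\cD$ is not compactly assembled.
\end{remark}

\section{Pro-algebras and (non)tensoriality}\label{sec.pro}

We recall the concrete descriptions from \cite[Sections 2 and 4]{BCJF}. An object of $\Disc(A)$ is a compatible family $V=\{V_i\}$ of right $A_i$-modules in which, for $i\le j$, the module $V_i$ is the submodule $\hom_{A_j}(A_i,V_j)$ of $V_j$. The dual of $\Disc(A)$ is the category $\cQ(A)$ of families $M=\{M_i\}$ of left $A_i$-modules with compatible isomorphisms $M_i\cong A_i\otimes_{A_j}M_j$. Colimits in $\cQ(A)$ are computed termwise, and
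\begin{equation}\label{eq.pairing}
 \ev_V(M)=\varinjlim_iV_i\otimes_{A_i}M_i.
\end{equation}
In particular the family $A=\{A_i\}$ satisfies $\ev_V(A)=\bigcup_iV_i$. Objects of $\Disc(A)\boxtimes\cM_B$ are described in the same way, with each $V_i$ an $A_i\otimes B$-module, and $\dd$ is again given by \eqref{eq.pairing}. In the commutative case $\cQ(A)=\QCoh(X_A)$, with termwise tensor product and unit $A$.

\begin{proof}[Proof of Theorem~\ref{thm.fg}]
By hypothesis $A_i$ is a finitely presented right $A_j$-module, so $\hom_{A_j}(A_i,-)$ preserves filtered colimits. Filtered colimits in $\Disc(A)$ are therefore termwise. The functor $V\mapsto V_i$ is represented by the image of $A_i$ under $\cM_{A_i}\to\Disc(A)$. These objects are thus compact, and they jointly detect isomorphisms. So $\Disc(A)$ is locally finitely presentable \cite[Theorem 1.11]{AR}, and the first claim follows from Theorem~\ref{thm.main}.

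Now let the $A_i$ and $B$ be commutative, and let $F\in\Hom_\otimes(\cQ(A),\cM_B)$. By the first claim, the underlying functor of $F$ is $\dd(V)$ for some $V\in\Disc(A)\boxtimes\cM_B$. The $B$-module $\bigcup_jV_j\cong F(A)\cong B$ is cyclic, so it equals some $V_i$. By \eqref{eq.pairing} we get $F(M)\cong V_i\otimes_{A_i}M_i$. Hence $F$ inverts every morphism whose $i$th component is invertible.

We finish with a localization argument of the kind used in \cite[Section 2.3]{BC}. The symmetric monoidal projection $p_i:\cQ(A)\to\cM_{A_i}$ has a fully faithful right adjoint $q_i$, which sends $P$ to the family equal to $P$ at all $j\ge i$. This adjoint is cocontinuous and lax symmetric monoidal. Its structure maps
\[
 A\to q_i(A_i),\qquad q_iP\otimes q_iP'\to q_i(P\otimes P')
\]
have invertible $i$th components, and so does the unit $M\to q_ip_iM$. Therefore $Fq_i\in\Hom_\otimes(\cM_{A_i},\cM_B)$, and $F\cong Fq_i\circ p_i$ as symmetric monoidal functors.

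Affine schemes are tensorial, so $\Hom_\otimes(\cM_{A_i},\cM_B)$ is equivalent to the set $\hom(A_i,B)$. Thus $F$ is the pullback along a point of $X_A$. For full faithfulness, note that any two $B$-points factor through a common $\Spec A_i$, and that $\hom(A_i,B)\to\varinjlim_j\hom(A_j,B)$ is injective. Since $p_i$ is a monoidal reflective localization, precomposition with it is fully faithful on symmetric monoidal functors. So full faithfulness also reduces to the affine case.
\end{proof}

We turn to the counterexamples. The following fact is known. Its version for sets is due to Henkin \cite{Hen}, and for linear versions see Higman and Stone \cite{HS} and Bergman \cite{Ber}. We include a proof based on Henkin's idea of indexing by finite sequences.

\begin{lemma}\label{lem.henkin}
If a directed poset $\cI$ has no countable cofinal subset, then there is an $\cI$-indexed projective system $\{N_i\}$ of nonzero vector spaces with surjective transition maps and $\varprojlim N_i=0$.
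\end{lemma}

\begin{proof}
Let $S_i$ be the set of finite sequences $(b_1,\dots,b_n)$ in $\cI$ whose last term is $\ge i$ and whose other terms are not. It contains the sequence $(i)$. For $i\le j$, map $S_j\to S_i$ by truncating after the first term that is $\ge i$. This map is onto: if $x\in S_i$, then either $x$ or $(x,j)$ is a preimage in $S_j$. Let $N_i$ be the vector space with basis $S_i$.

Let $(v_i)\in\varprojlim N_i$. Given $x=(b_1,\dots,b_n)$ and an index $i$ with $i\not\le b_s$ for all $s<n$, let $w(x)$ be the sum of the coefficients in $v_i$ of the sequences that begin with $x$. Such indices exist and form an upward closed set. For such an $i$ and any $j\ge i$, an element of $S_j$ begins with $x$ if and only if its image in $S_i$ does. Since $\cI$ is directed, $w(x)$ does not depend on $i$.

Suppose that some $x\in S_i$ has a nonzero coefficient in $v_i$. No proper extension of $x$ lies in $S_i$, so $w(x)\neq0$. Next, for any $x=(b_1,\dots,b_n)$ we may compute with an index $j$ such that $j\not\le b_s$ for all $s\le n$. Then $x\notin S_j$, and we find $w(x)=\sum_bw(x,b)$. So a sequence with $w\ne0$ can always be extended to a longer one with $w\neq0$.

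We obtain an infinite sequence $b_1,b_2,\dots$ with $w(b_1,\dots,b_n)\ne0$ for all large $n$. It is not cofinal, so some $j$ satisfies $j\not\le b_n$ for every $n$. Then $v_j$ involves sequences of unbounded length. This is impossible for a finite linear combination.
\end{proof}

Fix such a system, and let $A_i=\bK\oplus N_i$ with $N_i^2=0$. For $M\in\cQ(A)$, the space $\overline M=M_i/N_iM_i$ does not depend on $i$. The functor $M\mapsto\overline M$ is the pullback along the only $\bK$-point of $X_A$. Multiplication gives surjections
\[
 \mu_i:N_i\otimes\overline M\to N_iM_i,\qquad\text{and we put}\quad Z_i(M)=\ker\mu_i.
\]
Let $\sigma(M)$ be the smallest subspace of $\overline M$ such that $Z_i(M)\subseteq N_i\otimes\sigma(M)$ for all $i$. Thus a linear form $\xi$ on $\overline M$ kills $\sigma(M)$ if and only if $\id\otimes\xi$ kills every $Z_i(M)$. These subspaces are functorial in $M$, and we define
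\[
 \Phi:\cQ(A)\to\Vect,\qquad\Phi(M)=\overline M/\sigma(M).
\]

\begin{proposition}\label{prop.exotic}
The functor $\Phi$ is cocontinuous and symmetric monoidal. It sends the constant family $\bK\in\cQ(A)$ to zero.
\end{proposition}

\begin{proof}
\step{1}{$\Phi$ is cocontinuous.}

The formation of $\overline M$, $Z_i(M)$ and $\sigma(M)$ commutes with direct sums, so it remains to treat cokernels. Let $g:M\to M''$ be the cokernel of $f:M'\to M$. Then $\overline{M'}\to\overline M\to\overline{M''}\to0$ is exact, and it suffices to prove that $\sigma(M'')=\bar g(\sigma(M))$. One inclusion is functoriality. For the other, let $\xi$ be a linear form on $\overline{M''}$ that kills $\bar g(\sigma(M))$. We must show that $\id\otimes\xi$ kills every $Z_i(M'')$.

The form $\eta=\xi\circ\bar g$ kills $\sigma(M)$, so $\id\otimes\eta$ descends along $\mu_i$ to a map
\[
 \eta_i:N_iM_i\to N_i,\qquad\eta_i(nm)=\eta(\bar m)\,n.
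\]
These maps commute with the transition maps. Since $\eta\circ\bar f=0$, the map $\eta_i$ vanishes on $f(N_iM'_i)$.

Let $y\in\ker\bar f$, and let $m'\in M'_i$ be a lift of $y$. Then $f(m')\in N_iM_i$, and $\delta_i(y)=\eta_i(f(m'))$ does not depend on the choice of lift. A lift in $M'_j$ maps to a lift in $M'_i$ when $i\le j$. Therefore
\[
 (\delta_i(y))_{i\in\cI}\in\varprojlim N_i=0.
\]

Now take $z\in Z_i(M'')$ and write $z=(\id\otimes\bar g)(t)$ with $t\in N_i\otimes\overline M$. Then $g(\mu_i(t))=0$, so $\mu_i(t)=f(m')$ for some $m'\in M'_i$. The class $y$ of $m'$ lies in $\ker\bar f$, because $\mu_i(t)\in N_iM_i$. Hence
\[
 (\id\otimes\xi)(z)=\eta_i(\mu_i(t))=\delta_i(y)=0.
\]

\step{2}{$\Phi$ is symmetric monoidal.}

Any linear section $\overline M\to M_i$ extends to a surjection of $A_i$-modules $A_i\otimes\overline M\to M_i$, whose kernel is $Z_i(M)$. Tensoring two such presentations over $A_i$, and reordering the factors, we find
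\[
 Z_i(M\otimes M')=Z_i(M)\otimes\overline{M'}+\overline M\otimes Z_i(M').
\]
Consequently $\sigma(M\otimes M')=\sigma(M)\otimes\overline{M'}+\overline M\otimes\sigma(M')$. Also $\sigma(A)=0$. So the symmetric monoidal structure of $M\mapsto\overline M$ descends to isomorphisms $\Phi(M)\otimes\Phi(M')\cong\Phi(M\otimes M')$ and $\bK\cong\Phi(A)$.

Finally, the constant family has $Z_i(\bK)=N_i\neq0$. Hence $\sigma(\bK)=\bK$ and $\Phi(\bK)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
If (1) holds, we may restrict to a cofinal increasing sequence. Then (2) and (3) are \cite[Theorems 1.6 and 1.8]{BCJF}.

If (1) fails, take $A$ and $\Phi$ as above. The pullback along the only $\bK$-point of $X_A$ does not kill the constant family $\bK$, whereas $\Phi$ does. So $X_A$ is not tensorial.

Suppose next that $\Phi\cong\ev_V$ with $V\in\Disc(A)$. Then $\bigcup_iV_i\cong\Phi(A)$ is one-dimensional. For large $i$ the module $V_i$ is therefore one-dimensional, and the nilpotent ideal $N_i$ acts on it by zero. Formula \eqref{eq.pairing} gives $\ev_V(\bK)\cong\bK$, which contradicts $\Phi(\bK)=0$. So $\Disc(A)$ is not reflexive.
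\end{proof}

\begin{remark}
For any pro-algebra, the functor $V\mapsto\bigcup_iV_i$ on $\Disc(A)$ is cocontinuous, left exact and conservative. Hence $\Disc(A)$ is a Grothendieck category. Every object is a sum of cyclic submodules, so the category is locally finitely generated. Thus ``finitely presentable'' cannot be relaxed to ``finitely generated'' in the last sentence of Theorem~\ref{thm.main}, even for Grothendieck categories.
\end{remark}

It remains to prove Theorem~\ref{thm.complete}. The obstruction to gluing in that example is a family of functions that agree up to finite error, as in the derived limits of Marde\v si\'c and Prasolov \cite{MP}. We choose the index set so that every such family is trivial.

Let $D=\omega\times\omega_2$. Let $\cI=\omega\times\omega_2$ with the product order, and put
\[
 D_{(n,\alpha)}=\{(m,\beta)\in D: m<n\ \text{or}\ \beta<\alpha\}.
\]
These are proper subsets of $D$, they increase with the index, and their union is $D$. Given vector spaces $\{H_d\}_{d\in D}$ and a subset $S\subseteq D$, write
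\[
 H[S]=\prod_{d\in S}H_d\Big/\bigoplus_{d\in S}H_d.
\]

\begin{lemma}\label{lem.fodor}
For every family $\{H_d\}$, restriction is a bijection $H[D]\to\varprojlim_{i\in\cI}H[D_i]$.
\end{lemma}

\begin{proof}
An infinite subset of $D$ has a countably infinite subset, and that subset lies in some $D_{(0,\alpha)}=\omega\times\alpha$. This proves injectivity.

For surjectivity, let $(c_i)$ be a compatible family. Choose a representative of it on each row $\{m\}\times\omega_2$, and assemble these into an element of $\prod_{d\in D}H_d$. After subtracting that element, we may assume that $c_{(n,0)}=0$ for all $n$.

Let $g_\alpha$ represent $c_{(0,\alpha)}$ on $\omega\times\alpha$. By compatibility its support meets each row in a finite set, so the support is countable. If $\alpha$ has cofinality $\omega_1$, the support therefore lies in $\omega\times\beta(\alpha)$ for some $\beta(\alpha)<\alpha$. The ordinals of cofinality $\omega_1$ form a stationary subset of $\omega_2$. By Fodor's lemma \cite[Theorem 8.7]{Jech}, there is a $\beta$ with $\beta(\alpha)=\beta$ for unboundedly many $\alpha$.

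Let $g$ be the extension of $g_\beta$ by zero. For the $\alpha$ just found, $g$ and $g_\alpha$ differ at only finitely many points of $\omega\times\alpha$. So $g$ represents $c_{(0,\alpha)}$ for unboundedly many $\alpha$, and hence for all $\alpha$. It also represents each $c_{(n,0)}=0$, since it is finitely supported in each row. As $D_{(n,\alpha)}=D_{(n,0)}\cup D_{(0,\alpha)}$, it represents every $c_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.complete}]
For $S\subseteq D$, let $R(S)=\bK1\oplus\bigoplus_{d\in S}\bK e_d$, where the $e_d$ are orthogonal idempotents. If $S'\subseteq S$, then $R(S')$ is the quotient of $R(S)$ by the $e_d$ with $d\notin S'$. Put $R=R(D)$ and $A_i=R(D_i)$. The maps $R\to A_i$ are onto and have nonzero kernels.

Given an $R(S)$-module $M$, set $H_d=e_dM$ and $H_\infty=M/\bigoplus_dH_d$. The map $m\mapsto(e_dm)_d$ induces a linear map $\gamma:H_\infty\to H[S]$, and $M$ is the fiber product of $H_\infty$ and $\prod_dH_d$ over $H[S]$. Conversely, this fiber product is an $R(S)$-module for any choice of data. So $R(S)$-modules are equivalent to triples $(\{H_d\}_{d\in S},H_\infty,\gamma)$.

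Base change to $R(S')$ discards the $H_d$ with $d\notin S'$ and composes $\gamma$ with $H[S]\to H[S']$. It follows that $\cQ(A)$ is the category of triples
\[
 \Bigl(\{H_d\}_{d\in D},\ H_\infty,\ \gamma:H_\infty\to\varprojlim_iH[D_i]\Bigr).
\]
By Lemma~\ref{lem.fodor}, the symmetric monoidal pullback functor $\cM_R\to\cQ(A)$ is an equivalence. Comparing endomorphisms of the unit objects gives $R\cong\varprojlim A_i$.

Let $F:\cQ(A)\to\cM_R$ be the inverse equivalence. It is cocontinuous and symmetric monoidal, and it kills no nonzero object. A pullback along a point of $X_A$ factors through some $\cM_{A_i}$, so it kills the object corresponding to $\bK e_d$ for any $d\notin D_i$. Hence $X_A$ is not tensorial.

Finally, compose $F$ with the forgetful functor to $\Vect$, and suppose that the result is $\ev_V$. Evaluating on $A$, with its action of $\hom(A,A)=R$, gives an isomorphism of $R$-modules $R\cong\bigcup_iV_i$. Then $1\in R$ is annihilated by some $\ker(R\to A_i)$, although that kernel is nonzero. So $\Disc(A)$ is not reflexive.
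\end{proof}

We do not know whether an example with the properties in Theorem~\ref{thm.complete} can be indexed by a poset of cardinality $\aleph_1$.

\end{document}
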